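\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cylinders in families of affine surfaces: a proof by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubouloz and Kishimoto that a family of smooth $\A^1$-ruled affine surfaces factors through an $\A^1$-fibration after a finite \'etale base change over a dense open set. One isomorphism of fields carries a closed fiber, together with its cylinder, onto the geometric generic fiber. This replaces both the passage through Kodaira dimension in the original proof and the specialization of cylinders in the later ones. As a complement, we remove the hypothesis on the transcendence degree of the base field for affine families.
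\end{abstract}

\maketitle

\section*{Introduction}

An affine surface is $\A^1$-ruled if it has a dense open subset isomorphic to a cylinder $Z\times\A^1$. On a smooth affine surface, the projection of such a cylinder extends to an $\A^1$-fibration over a curve, which may be affine or complete. By a deep theorem of Fujita, Miyanishi and Sugie \cite{Fu79,MS80}, a smooth complex affine surface is $\A^1$-ruled exactly when its logarithmic Kodaira dimension is $-\infty$.

When such surfaces move in a family, their cylinders need not be cut out by a single relative cylinder (see Example \ref{ex:conic}). Gurjar, Masuda and Miyanishi \cite{GMM14} conjectured that this can be repaired by a base change. They treated one-parameter families of surfaces fibered over affine curves, using logarithmic deformations and Hilbert schemes. Dubouloz and Kishimoto \cite{DK16} settled the conjecture over a base of any dimension:

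\begin{thm*}
Suppose that the general fibers of a dominant morphism $f:X\to S$ of normal complex varieties are smooth $\A^1$-ruled affine surfaces. Then, for some finite \'etale cover $T$ of a dense open subset of $S$, the projection $X_T=X\times_ST\to T$ is a composition
\[
X_T\stackrel{\rho}{\longrightarrow}Y\stackrel{h}{\longrightarrow}T
\]
in which $Y$ is normal and $\rho$ is an $\A^1$-fibration.
\end{thm*}

The earlier proofs known to us all begin in the same way. One takes a model $f_0:X_0\to S_0$ of $f$ over a small subfield $k_0\subset\CC$ and embeds $K_0=k_0(S_0)$ in $\CC$. A closed fiber of $f$ then becomes a base extension of the generic fiber of $f_0$, as in Kraft--Russell \cite[Lemma 1]{KR14}. Most of the work goes into bringing the cylinder down along the transcendental extension $K_0\subset\CC$. In \cite{DK16}, this is done by means of the logarithmic Kodaira dimension over non closed fields, which calls for resolution of singularities and for the theorem of Fujita, Miyanishi and Sugie. The later arguments of Dubouloz--Kishimoto \cite[\S3]{DK19} and Kaliman \cite[\S5]{Ka18}, which produce cylinders in every dimension, avoid these tools. Instead they spread the cylinder out over an auxiliary $K_0$-variety, specialize it at a closed point, and check that the result is still a cylinder. The finite extension of $K_0$ so obtained is combined with $\CC(S)$, and the cylinder is spread out a second time, over a cover of $S$.

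Our observation is that nothing has to be brought down. The fields $\CC$ and $\overline{\CC(S)}$ are \emph{isomorphic} over $k_0$, and any such isomorphism turns some closed fiber of $f$ into the geometric generic fiber. The latter is therefore $\A^1$-ruled, and the finitely many algebraic functions on $S$ which occur in the equations of its fibration define $T$. The proof uses no Kodaira dimension, no resolution of singularities, no classification of surfaces and no specialization.

That a very general fiber is abstractly isomorphic to the geometric generic fiber is a known form of the Lefschetz principle. It appears in the theory of algebraic cycles in Vial \cite[Lemma 2.1]{Vi13}, who credits it to Totaro. There the point is chosen first and the isomorphism is adapted to it. Since one fiber is enough for us, we choose the isomorphism first and read the point off from it. What we contribute is this shorter route to the theorem, not the principle itself.

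Section 1 recalls three standard facts. It includes a proof that cylinders extend to fibrations, which \cite{DK16} quotes as known. Section 2 proves the theorem over every field of infinite transcendence degree over $\QQ$, allowing normal fibers (Theorem \ref{thm:main}). We then deduce the version stated in terms of Kodaira dimension in \cite[Theorem 6]{DK16} (Corollary \ref{cor:kodaira}). A last subsection, on which nothing else depends, extends that version to all fields of characteristic zero.

\section{$\A^1$-ruled surfaces and change of base field}

\subsection{Cylinders and $\A^1$-fibrations}

\begin{parn}
All fields have characteristic zero. Varieties, and in particular curves and surfaces, are integral separated schemes of finite type over a field. An \emph{$\A^1$-fibration} is a flat surjective morphism $\rho:V\to Y$ onto a variety such that $\rho^{-1}(Y^\circ)\simeq Y^\circ\times\A^1$ over some dense open subset $Y^\circ\subset Y$. Its generic fiber is then the affine line over the function field of $Y$. The next lemma is classical.
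\end{parn}

\begin{lem}\label{lem:extend}
A normal $\A^1$-ruled affine surface $V$ over an algebraically closed field admits an $\A^1$-fibration $\pi:V\to C$ over a smooth curve.
\end{lem}

\begin{proof}
Let $U\simeq Z\times\A^1$ be a cylinder in $V$. The curve $Z$ is normal; let $\overline Z$ be its smooth completion and $F$ its function field. Let $\Gamma\subset V\times\overline Z$ be the closure of the graph of $U\to Z$, with projections $p:\Gamma\to V$ and $q:\Gamma\to\overline Z$. We identify $U$ with $p^{-1}(U)$.

The generic fiber $G$ of $q$ is closed in $V_F$, so it is an affine curve over $F$, and it contains $\A^1_F$ as an open subset. Its normalization is an affine open subset of $\PP^1_F$ containing $\A^1_F$, hence equals $\A^1_F$. Therefore $G=\A^1_F$, which means that $E=q(\Gamma\setminus U)$ is a finite set of closed points. The proper birational morphism $p$ thus has finite fibers, so it is finite, and it is an isomorphism because $V$ is normal. Now $\pi=q\circ p^{-1}$ is a dominant morphism from a variety to a smooth curve. It is therefore flat, with open image $C$, and $\pi^{-1}(Z\setminus E)=(Z\setminus E)\times\A^1$.
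\end{proof}

\subsection{Conjugation and spreading out}

\begin{parn}\label{par:conj}
Let $\sigma:F\to F'$ be an isomorphism of fields. The \emph{conjugate} of an $F$-scheme $V$ is the $F'$-scheme $V^\sigma=V\otimes_{F,\sigma}F'$, obtained by applying $\sigma$ to the coefficients of the equations of $V$. The projection $V^\sigma\to V$ is an isomorphism of schemes, and an open immersion $Z\times\A^1_F\hookrightarrow V$ over $F$ yields an open immersion $Z^\sigma\times\A^1_{F'}\hookrightarrow V^\sigma$ over $F'$. So if $V$ is a normal $\A^1$-ruled affine surface over $F$, then $V^\sigma$ is one over $F'$.
\end{parn}

\begin{parn}\label{par:spread}
Like the earlier proofs, we use that finitely many equations have only finitely many coefficients. Precisely, let a field $F$ be a filtered union of noetherian subrings $R$. Then every $F$-scheme of finite type has a model of finite type over some $R$. Given such models, every morphism over $F$ is defined over a large enough $R$, and two morphisms which agree over $F$ agree over a large enough $R$ \cite[8.8.2]{EGA}. If a morphism is, over $F$, an isomorphism, an open immersion, separated, surjective, flat or smooth, then it has the same property over a large enough $R$ \cite[8.10.5, 11.2.6, 17.7.8]{EGA}.
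\end{parn}

\section{$\A^1$-fibrations on families of affine surfaces}

\subsection{Factorization after an \'etale base change}

Let $f:X\to S$ be a morphism of varieties over a field $k$. We fix algebraic closures $\kb$ of $k$ and $\Omega$ of $K=k(S)$. We write $X_\Omega=X\times_S\Spec\Omega$ for the geometric generic fiber, and $X_s=X\times_{S,s}\Spec\kb$ for the fiber at a point $s\in S(\kb)$. The theorem of the introduction is contained in the case $k=\CC$ of the following statement.

\begin{thm}\label{thm:main}
Let $k$ have infinite transcendence degree over $\QQ$, and let $f:X\to S$ be a morphism of $k$-varieties. Assume that $X_s$ is a normal $\A^1$-ruled affine surface for all $\kb$-points $s$ of a dense open subset of $S$. Then there are a dense open subset $S_*\subset S$, a finite \'etale cover $T\to S_*$ and a smooth $k$-variety $Y$ such that the projection $X_T\to T$ factors as
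\[
X_T\stackrel{\rho}{\longrightarrow}Y\stackrel{h}{\longrightarrow}T,
\]
with $h$ smooth and $\rho$ an $\A^1$-fibration.
\end{thm}

\begin{proof}
We first shrink $S$ so that $S=\Spec A$ and the hypothesis holds for every $s\in S(\kb)$. We then choose a finitely generated subfield $k_0\subset k$ over which $f$ is defined. Thus $A=A_0\otimes_{k_0}k$ and $X=X_0\otimes_{A_0}A$ for a $k_0$-algebra $A_0$ and an $A_0$-scheme $X_0$. Let $\iota:A_0\to\Omega$ be the inclusion.

A transcendence basis of $k$ over $k_0$ is infinite. It is also a transcendence basis of $\kb$, and adding $\dim S$ elements to it gives one of $\Omega$. So the algebraically closed fields $\kb$ and $\Omega$ have the same transcendence degree over $k_0$, and there is a $k_0$-isomorphism
\[
\sigma:\kb\stackrel{\sim}{\longrightarrow}\Omega .
\]
The $k_0$-homomorphism $\sigma^{-1}\iota:A_0\to\kb$ extends to a $k$-homomorphism $A_0\otimes_{k_0}k\to\kb$, that is, to a point $s\in S(\kb)$. For this point we have isomorphisms of $\Omega$-schemes
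\begin{equation}\label{eq:conj}
(X_s)^\sigma\simeq\bigl(X_0\otimes_{A_0,\,\sigma^{-1}\iota}\kb\bigr)\otimes_{\kb,\,\sigma}\Omega\simeq X_0\otimes_{A_0,\,\iota}\Omega\simeq X_\Omega .
\end{equation}
By \ref{par:conj}, $X_\Omega$ is a normal $\A^1$-ruled affine surface over $\Omega$. Lemma \ref{lem:spread} below completes the proof.
\end{proof}

The remaining step is routine. It involves only the $\Omega$-scheme $X_\Omega$, so it does not matter that $\sigma$ need not be $k$-linear.

\begin{lem}\label{lem:spread}
Let $f:X\to S$ be a morphism of varieties over any field $k$ of characteristic zero. If $X_\Omega$ is a normal $\A^1$-ruled affine surface, then the conclusion of Theorem \ref{thm:main} holds.
\end{lem}

\begin{proof}
We may assume that $S=\Spec A$ is smooth. Lemma \ref{lem:extend} gives an $\A^1$-fibration $\pi:X_\Omega\to C$ over a smooth curve, trivial over a dense open subset $C^\circ$. The field $\Omega$ is the filtered union of its finitely generated $A$-subalgebras $R$. By \ref{par:spread}, for $R$ large enough these data come from a smooth separated $R$-scheme $Y$ of finite type, a flat surjective $R$-morphism $\rho:X\otimes_AR\to Y$, a nonempty open subset $Y^\circ\subset Y$ and a $Y^\circ$-isomorphism $\rho^{-1}(Y^\circ)\simeq Y^\circ\times\A^1$.

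As $R\otimes_AK$ is a finite separable field extension of $K$, there is a nonzero $a\in A$ such that $R_a$ is finite \'etale over $A_a$. Put $S_*=\Spec A_a$ and $T=\Spec R_a$, and restrict all the data to $T$. Then $h:Y\to T$ is smooth, so $Y$ is smooth over $k$. By flatness, every irreducible component of $Y$ dominates $T$. The generic fiber of $h$ is irreducible, since it becomes $C$ over $\Omega$. Hence $Y$ is a variety, $Y^\circ$ is dense in it, and $\rho:X_T\to Y$ is an $\A^1$-fibration.
\end{proof}

In \cite[Theorem 6]{DK16}, the hypothesis on the fibers is that their logarithmic Kodaira dimension $\kappa$ is $-\infty$. For a smooth variety $V$, this means that $H^0(W,\omega_W(D)^{\otimes m})=0$ for all $m\geq1$, where $W$ is any smooth completion of $V$ whose boundary $D$ is a simple normal crossing (SNC) divisor. The theorem of Fujita, Miyanishi and Sugie \cite{Fu79,MS80} states that \emph{a smooth affine surface with $\kappa=-\infty$ over an algebraically closed field of characteristic zero is $\A^1$-ruled}. In the next corollary it serves only to translate the hypothesis. This use cannot be avoided, since for $S=\Spec\CC$ the corollary is that theorem over $\CC$.

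\begin{cor}\label{cor:kodaira}
Let $k$ have infinite transcendence degree over $\QQ$. The conclusion of Theorem \ref{thm:main} holds for every morphism $f:X\to S$ of $k$-varieties whose general closed fibers are smooth geometrically connected affine surfaces with $\kappa=-\infty$.
\end{cor}

\begin{proof}
Global sections commute with extension of the base field. So for general $s\in S(\kb)$, the smooth affine surface $X_s$ has $\kappa=-\infty$. It is therefore $\A^1$-ruled, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:conic}
Let $S=\Spec\CC[u^{\pm1},v^{\pm1}]$ and let $X\subset\PP^2_S$ be the complement of the conic $x^2+uy^2+vz^2=0$. It is shown in \cite[Example 8]{DK16} that this family requires a base change. Here is how the proof finds one. Take $k_0=\QQ$, so that $s=(a,b)$ with $a=\sigma^{-1}(u)$ and $b=\sigma^{-1}(v)$. Choose $\alpha\in\CC$ with $\alpha^2=-a$. The line $x+\alpha y=0$ is tangent to the conic over $s$ and gives an $\A^1$-fibration $\pi:X_s\to\A^1$. This fibration and its conjugate are
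\[
\pi=\frac{(x+\alpha y)^2}{x^2+ay^2+bz^2},\qquad
\pi^\sigma=\frac{(x+wy)^2}{x^2+uy^2+vz^2},\qquad w=\sigma(\alpha).
\]
Thus $T$ is the double cover $w^2=-u$ of $S$.
\end{example}

\begin{rem}
The isomorphism \eqref{eq:conj} does not depend on the nature of the fibers. In any dimension, it turns a cylinder in $X_s$ into an open immersion $Z\times\A^1\hookrightarrow X_\Omega$. Spreading out this immersion in place of $\pi$ also proves \cite[Theorem 1]{DK19}.
\end{rem}

\subsection{Base fields of finite transcendence degree}

The proof in \cite{DK16} combines the Lefschetz principle with the Kodaira dimension, and we have seen that the first suffices. For affine families of smooth surfaces the second suffices too. It needs heavier tools, but it applies over fields such as $\overline{\QQ}$. The semicontinuity argument below is used for closed fibers in \cite[Lemma 2.2(1)]{GMM14}; we apply it at the generic point.

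\begin{prop}
If $f$ is affine, then Corollary \ref{cor:kodaira} holds over every field $k$ of characteristic zero.
\end{prop}

\begin{proof}
Shrink $S$ so that $f$ is flat and all its closed fibers satisfy the hypothesis. Then $f$ is smooth, and its generic fiber is geometrically connected because this condition is constructible on $S$ \cite[9.7.7]{EGA}. So $X_\Omega$ is a smooth affine surface. By resolution of singularities, the generic fiber of $f$ has a smooth projective completion over $K$ with SNC boundary. After shrinking $S$ again, we may therefore write $X=W\setminus D$, with $W$ smooth and projective over $S$ and $D$ a relative SNC divisor.

The sheaf $\mathcal L=\omega_{W/S}(D)$ restricts to $\omega_{W_t}(D_t)$ over every point $t\in S$. For each $m\geq1$, the set of $t\in S$ with $H^0(W_t,\mathcal L_t^{\otimes m})=0$ is open by semicontinuity \cite[Theorem III.12.8]{Ha77}. It contains the closed points, hence also the generic point. It follows that $\kappa(X_\Omega)=-\infty$. So $X_\Omega$ is $\A^1$-ruled by \cite{Fu79,MS80}, and Lemma \ref{lem:spread} applies.
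\end{proof}

\end{document}
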